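\documentclass[11pt,leqno]{amsart}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lem}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}

\begin{document}

\title[The exponent of a verbal subgroup]{Short Proofs of Two Bounds for the Exponent of a Verbal Subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be a word and $G$ a finite group. Detomi, Morigi and Shumyatsky bounded the exponent of $w(G)$ in two situations. In the first, $w$ is an Engel word or $[x^n,y_1,\dots,y_k]$, and the nilpotent subgroups generated by $w$-values have exponent dividing $e$. In the second, $w$ is arbitrary and the same condition is imposed on products of $k(e)$ values. We give short proofs of both theorems by finding suitable generators for the Sylow subgroups of $w(G)$. For Engel words, and in the second theorem, we obtain that the exponent of $w(G)$ divides $e$. The proof for Engel words is elementary.
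\end{abstract}

\maketitle

\section{Introduction}

A group word $w$ determines in every group $G$ a set of values, and these generate the verbal subgroup $w(G)$. When $G$ is finite, one may ask how far $w(G)$ is controlled by the nilpotent subgroups generated by $w$-values.

For $w=[x,y]$ the focal subgroup theorem gives a complete answer: the Sylow subgroups of $G'$ are generated by commutators. Acciarri, Fern\'andez-Alcober and Shumyatsky \cite{AFS} asked whether other commutator words behave in the same way. They proved that for a multilinear commutator $w$ the Sylow subgroups of $w(G)$ are generated by powers of $w$-values. By a recent example of Detomi, Lucchini and Morigi \cite{DLM}, the powers cannot always be omitted.

Suppose that all nilpotent subgroups generated by $w$-values have exponent dividing $e$. Shumyatsky \cite{S} bounded the exponent of $w(G)$ in terms of $e$ and $w$ when $w$ is a multilinear commutator. Detomi, Morigi and Shumyatsky \cite{DMS} conjectured that such a bound exists for every word, and proved two theorems in this direction. Our purpose is to give simpler proofs of both.

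The first theorem concerns two families of words. Commutators are left-normed, and the $n$th Engel word is $[x,{}_n\,y]=[x,y,\dots,y]$, with $y$ occurring $n\ge1$ times.
\medskip

{\sc Theorem A.} {\it Let $w$ be a word and $G$ a finite group. Suppose that the nilpotent subgroups of $G$ generated by $w$-values all have exponent dividing $e$.
\begin{itemize}
\item[(1)] If $w=[x,{}_n\,y]$, then the exponent of $w(G)$ divides $e$.
\item[(2)] If $w=[x^n,y_1,\dots,y_k]$, then the exponent of $w(G)$ is bounded by a function of $e$, $n$ and $k$.
\end{itemize}}
\medskip

The second theorem applies to all words. Write $w_k$ for the product of $k$ copies of $w$ in disjoint sets of variables. Thus the $w_k$-values are the products of $k$ values of $w$.
\medskip

{\sc Theorem B.} {\it For every positive integer $e$ there is an integer $k=k(e)$ with the following property. If $w$ is any word and $G$ is a finite group whose nilpotent subgroups generated by $w_k$-values all have exponent dividing $e$, then the exponent of $w(G)$ divides $e$.}
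\medskip

In Theorem A(1) and Theorem B the conclusion in \cite{DMS} is an unspecified bound depending on $e$ and $w$, so the statements above are stronger.

The proofs in \cite{DMS} bound the Fitting height in the soluble case and use a further induction for insoluble groups. Both need the classification of finite simple groups, Zelmanov's solution of the restricted Burnside problem, Hall--Higman theory and Jones's theorem on laws in simple groups. They also draw on the structure of Engel groups, on Segal's theorem on commutators in soluble groups, and on a description of the Fitting series by conjugates.

Here we work with one Sylow subgroup at a time, and no length parameter appears. Theorem A is deduced in Section 2 from a form of Puig's hyperfocal subgroup theorem, whose short proof is included. Part (1) needs only textbook facts, and along the way we answer the question of \cite{AFS} for Engel words. Part (2) needs in addition Zelmanov's theorem for $2$-generator $p$-groups. Neither part uses the classification.

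Theorem B is proved in Section 3 by one induction on the group order, modelled on the treatment of derived words in \cite{AFS}. It uses the classification and the known bound for covering numbers of groups of Lie type, but none of the other results listed above. We close with an example showing that the conjecture of \cite{DMS} fails for general words, so that the products in Theorem B cannot be dispensed with.

\section{Theorem A}

Throughout, $p$ is a prime. If an element $a$ normalizes a subgroup $Q$, then $[Q,a]$ is the subgroup generated by the elements $[x,a]=x^{-1}x^a$ with $x\in Q$. We use the following standard facts about a finite group $H$.
\begin{itemize}
\item[(F1)] If $P$ is a Sylow $p$-subgroup of $H$, then $P\cap H'$ is generated by the elements $x^{-1}x^g$ with $g\in H$ and $x,x^g\in P$. This is the focal subgroup theorem \cite[Theorem 7.3.4]{Go}.
\item[(F2)] If a $p'$-element $a$ normalizes a $p$-subgroup $Q$, then $[Q,a,a]=[Q,a]$ \cite[Theorem 5.3.6]{Go}.
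\item[(F3)] For $A\le H$, the transfer homomorphism $H\to A/A'$ sends each $z\in A\cap Z(H)$ to $z^{|H:A|}A'$. If $A\le Z(H)$, it sends every $x\in H$ to $x^{|H:A|}$ \cite[Section 10.1]{Rob}.
\end{itemize}
Recall also that the exponent of $H$ is the least common multiple of the exponents of its Sylow subgroups.

The first lemma is a form of Puig's hyperfocal subgroup theorem \cite{Pu}. The proof is the usual argument for Alperin's fusion theorem \cite{Al}.

\begin{lem}\label{focal}
Let $P$ be a Sylow $p$-subgroup of a finite group $H$. Then $P\cap H'$ is generated by $P'$ and the subgroups $[Q,a]$, where $Q\le P$ and $a$ is a $p'$-element of $N_H(Q)$.
\end{lem}

\begin{proof}
Let $D$ be the subgroup so generated. Then $P'\le D\le P\cap H'$, and we write $\equiv$ for congruence in $P$ modulo $D$. By (F1) it suffices to prove that whenever $Q$ and $Q^g$ are subgroups of $P$, we have $x^g\equiv x$ for all $x\in Q$. We use induction on $|P:Q|$.

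By Sylow's theorem, $Q$ has a conjugate $R\le P$ such that $N_P(R)$ is a Sylow $p$-subgroup of $N=N_H(R)$. The group $N$ is generated by $N_P(R)$ and $p'$-elements. Hence, by the definition of $D$,
\begin{equation}\label{local}
y^t\equiv y\qquad\mbox{for all } y\in R \mbox{ and } t\in N.
\end{equation}
This settles the case $Q=P$, so let $Q<P$. By Sylow's theorem in $N$, we can choose $u,v\in H$ such that $Q^u=R=Q^{gv}$ and both $N_P(Q)^u$ and $N_P(Q^g)^v$ lie in $N_P(R)$. The subgroups $N_P(Q)$ and $N_P(Q^g)$ have larger order than $Q$, so induction gives $x^u\equiv x$ and $x^{gv}\equiv x^g$ for $x\in Q$. Since $u^{-1}gv\in N$, we also have $x^{gv}\equiv x^u$ by (\ref{local}). Therefore $x^g\equiv x$.
\end{proof}

The subgroups $[Q,a]$ are rich in word values. A similar observation is applied to soluble groups in \cite[Lemma 2.6]{DMS}.

\begin{lem}\label{onto}
Let a $p'$-element $a$ normalize a finite $p$-group $Q$, and put $R=[Q,a]$. For every $j\ge0$, the map $x\mapsto[x,{}_j\,a]$ induces a surjective endomorphism of $R/R'$.
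\end{lem}

\begin{proof}
The map $x\mapsto x^{-1}x^a$ induces an endomorphism of the abelian group $R/R'$. It is surjective because $[R,a]=R$ by (F2). Its $j$th iterate is the map in question.
\end{proof}

\begin{prop}\label{engel}
Let $w=[x,{}_n\,y]$ and let $P$ be a Sylow $p$-subgroup of a finite group $G$. Then $P\cap w(G)$ is generated by $w$-values.
\end{prop}

\begin{proof}
Let $L=O^p(G)$ be the smallest normal subgroup of $p$-power index, and put $P_0=P\cap L$. Since $L$ has no nontrivial $p$-quotient, its Sylow subgroup $P_0$ lies in $L'$. Lemmas \ref{focal} and \ref{onto}, applied to $L$, show that $P_0$ is generated by $P_0'$ and some $w$-values $[x,{}_n\,a]$. As $P_0'\le\Phi(P_0)$, these values alone generate $P_0$.

From $G=LP$ we get $w(G)\le L\,w(P)$. Hence $P\cap w(G)=P_0\,w(P)$, and both factors are generated by $w$-values.
\end{proof}

For the second word we need a fact about $p$-groups. It is a variant of a theorem of Mann \cite{M} (see also \cite[Lemmas 2.1--2.3]{DMS}), and like that theorem it rests on Zelmanov's result \cite{Z1,Z2}: for each prime power $q$, the finite $2$-generator groups of exponent $q$ have bounded order.

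\begin{lem}\label{pgroup}
Let $P$ be a finite $p$-group satisfying the law $[x^n,y_1,\dots,y_k]=1$, where $n\ge1$ and $k\ge0$. If the exponent of $P/P'$ divides $r$, then the exponent of $P$ is bounded in terms of $n$, $k$ and $r$.
\end{lem}

\begin{proof}
For $k=0$ the exponent divides $n$. Let $k\ge1$ and put $Z=Z(P)$. The group $P/Z$ satisfies the hypotheses with $k-1$ in place of $k$, so by induction it has bounded exponent. By Zelmanov's theorem, some bounded integer $m$ is divisible by the order of every $2$-generator subgroup of $P/Z$.

Given $x,y\in P$, apply (F3) to $\langle x,y\rangle Z$ and its central subgroup $Z$. This gives $x^m\in Z$ and $(xy)^m=x^my^m$. Thus $x\mapsto x^m$ is a homomorphism from $P$ to the abelian group $Z$. Its kernel contains $P'$, so $x^{rm}=1$ for all $x\in P$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Part (1) follows from Proposition \ref{engel}, since every Sylow subgroup of $w(G)$ is a nilpotent subgroup generated by $w$-values.

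Let $w=[x^n,y_1,\dots,y_k]$, where we may assume $n\ge1$. Put $H=w(G)$ and let $P$ be a Sylow $p$-subgroup of $H$. Every $w$-value generates a cyclic group, so its order divides $e$. Hence the exponent of $H/H'$ divides $e$, and the same is true of $P/(P\cap H')$.

Let $R=[Q,a]$ be one of the subgroups in Lemma \ref{focal}, and let $y\in R$. By Lemma \ref{onto} there is $x\in R$ with $yR'=[x,{}_k\,a]R'$, and then $y^nR'=[x^n,{}_k\,a]R'$. The last commutator is a $w$-value, so $y^{ne}\in R'\le P'$. Lemma \ref{focal} now shows that the abelian group $(P\cap H')/P'$ has exponent dividing $ne$. Thus the exponent of $P/P'$ divides $ne^2$.

By Lemma \ref{pgroup}, the exponent of $P/w(P)$ is bounded in terms of $e$, $n$ and $k$. The exponent of $w(P)$ divides $e$ by hypothesis. So we have a bound for the exponent of $P$ that does not depend on $p$, and part (2) follows.
\end{proof}

\section{Theorem B}

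For a subset $X$ of a group, $X^j$ denotes the set of products of $j$ elements of $X$. We call $X$ \emph{symmetric} if $1\in X=X^{-1}$, and \emph{normal} if it is closed under conjugation.

Besides the classification of finite simple groups, we use the following theorem of Ellers, Gordeev and Herzog \cite{EGH} (see also Lawther and Liebeck \cite{LL}).
\begin{itemize}
\item[(F4)] There is an absolute constant $a$ such that $K^{ar}=S$ whenever $S$ is a finite simple group of Lie type of rank $r$ and $K$ is a nontrivial conjugacy class of $S$.
\end{itemize}
Groups of large rank will be handled by the familiar device of taking a commutator with an element of small support. The basic facts on classical groups that we need can be found in \cite{Ta}.

\begin{lem}\label{simple}
For every $e\ge1$ there is an integer $c=c(e)\ge1$ with the following property. Let $C\ne\{1\}$ be a symmetric normal subset of a nonabelian finite simple group $S$. If all elements of $C^c$ have order dividing $e$, then $C^c=S$.
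\end{lem}

\begin{proof}
Put $l=2e+5$ and $m=2l+2$. Call a nonabelian finite simple group \emph{small} if it is sporadic, exceptional of Lie type, alternating of degree at most $m$, or classical of dimension at most $m$. All but finitely many small groups are of Lie type of rank at most $m$. So by (F4) there is $d=d(e)$ such that, in each small group, $D^d$ is the whole group for every symmetric normal subset $D\ne\{1\}$. Put $c=2d$. If $S$ is small, we are done.

Suppose that $S$ is not small. We will find a subgroup $T\le S$ such that
\begin{equation}\label{T}
T/Z(T)\mbox{ is small},\qquad A_l\le T,\qquad C^2\cap T\not\subseteq Z(T).
\end{equation}
Taking for $D$ the image of $C^2\cap T$, we then see that every element of $T/Z(T)$ is the image of an element of $C^c$, and so has order dividing $e$. This is impossible, because $A_l$ embeds in $T/Z(T)$ and contains a cycle of length $l>e$.

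First let $S$ be alternating of degree greater than $m$. Take $1\ne g\in C$ and a $3$-cycle $z$ not commuting with $g$. The element $[g,z]=g^{-1}g^z=(z^{-1})^gz$ is nontrivial, lies in $C^2$, and moves at most six points. The alternating group $T$ on a set of $l$ points containing these satisfies (\ref{T}).

Otherwise $S=\Omega(V)/Z(\Omega(V))$, where $\dim V>m$ and $\Omega(V)$ is the special linear, special unitary or symplectic group of $V$, or the derived subgroup of an orthogonal group. We regard odd-dimensional orthogonal groups in characteristic $2$ as symplectic groups. Thus the bilinear or hermitian form, if there is one, is nondegenerate. Let $g\in\Omega(V)$ map to a nontrivial element of $C$. The group $\Omega(V)$ is generated by its long root elements $z$, and these satisfy $\dim[V,z]\le2$. Choose one that does not commute with $g$, and put $h=[g,z]$. As before, $h\ne1$, the image of $h$ lies in $C^2$, and $\dim[V,h]\le4$.

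There is a decomposition $V=U\oplus U_0$ with
$$\dim U=m,\qquad [V,h]\le U,\qquad U_0\le C_V(h).$$
Indeed, in the linear case $C_V(h)$ has codimension at most $4$, so it contains a subspace $U_0$ of codimension $m$ in $V$ meeting $[V,h]$ trivially. Take for $U$ a complement to $U_0$ containing $[V,h]$. In the other cases $[V,h]$ lies in a nondegenerate subspace of dimension at most $8$. Enlarge this to a nondegenerate subspace $U$ of the even dimension $m$, and take $U_0=U^\perp\le[V,h]^\perp=C_V(h)$.

Let $T=\Omega(U)$, acting trivially on $U_0$. Since $U_0\ne0$, this group contains no nontrivial scalar of $V$ and so embeds in $S$. Clearly $T/Z(T)$ is small. The restriction $h|_U$ has the same determinant as $h$, and in the orthogonal case also the same spinor norm or Dickson invariant. Hence $h\in T$. Moreover $h|_U$ is not scalar, as $0<\dim[U,h]<m$, and so $h\notin Z(T)$. Finally, $A_l$ acts faithfully on $U$ by permuting $l$ basis vectors in the linear case, and $l$ mutually orthogonal hyperbolic pairs in the other cases. Being perfect, this copy of $A_l$ lies in $T$. Thus (\ref{T}) holds.
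\end{proof}

The next proposition involves no words. Its induction, including the lifting step, follows \cite[Sections 1 and 2]{AFS}, with Lemma \ref{simple} taking the place of Ore's conjecture. The commutators that lead into a simple factor are also used in \cite[Lemma 3.6]{DMS}.

\begin{prop}\label{gen}
Let $c=c(e)$ be as in Lemma \ref{simple}. Let $H$ be a finite group generated by a symmetric normal subset $Y$, and suppose that all elements of $Y^{4c}$ have order dividing $e$. Then every Sylow subgroup of $H$ is generated by powers of elements of $Y^{4c}$.
\end{prop}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $H$. Let $W$ be generated by those elements of $P$ that are powers of elements of $Y^{4c}$. We prove that $W=P$ by induction on $|H|$. If $H$ is abelian, then $P$ is generated by the $p$-parts of the elements of $Y$. So assume that $H'\ne1$, and choose a minimal normal subgroup $N$ of $H$ contained in $H'$.

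The hypotheses pass to $H/N$. Hence $PN/N$ is generated by cosets $uN$, where $u$ is a power of an element of $Y^{4c}$. Replacing $u$ by its $p$-part does not change such a coset, so we may take $u$ to be a $p$-element of $PN$. By Sylow's theorem $u^t\in P$ for some $t\in N$. Then $u^t\in W$ and $u^tN=uN$. Therefore $PN=WN$, that is,
$$P=W(P\cap N).$$

Suppose that $N$ is central. The transfer $H\to P/P'$ is trivial on $N\le H'$, while by (F3) it sends $z\in P\cap N$ to $z^{|H:P|}P'$. Since $p$ does not divide $|H:P|$, we get $P\cap N\le P'\le\Phi(P)$. Thus $P=W$.

Suppose that $N$ is not central. Then there are $t\in N$ and $y\in Y$ such that $b=[t,y]=(y^{-1})^ty$ is a nontrivial element of $N\cap Y^2$. If $N$ is abelian, then either $P\cap N=1$, or $N\le P$ and $N$ is generated by the conjugates of $b$. In both cases $P\cap N\le W$.

If $N$ is nonabelian, then $b$ fails to commute with some element $s$ of some simple direct factor $S$ of $N$. So $[b,s]=b^{-1}b^s$ is a nontrivial element of $C=S\cap Y^4$. By Lemma \ref{simple}, $S=C^c\subseteq Y^{4c}$. The other simple factors of $N$ are conjugate to $S$, so they too lie in $Y^{4c}$. Since $P\cap N$ is the product of its intersections with these factors, again $P\cap N\le W$.
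\end{proof}

\begin{proof}[Proof of Theorem B]
Put $k=4ce^2$, where $c=c(e)$, and let $X$ be the set of $w$-values in $G$. The set of $w_k$-values is $X^k$, and it contains $X^j$ for $j\le k$ because $1\in X$. By hypothesis, all its elements have order dividing $e$. In particular $x^{-1}=x^{e-1}$ for $x\in X$, so the symmetric normal set $Y=X\cup X^{-1}$ is contained in $X^e$.

It follows that $Y^{4c}\subseteq X^{4ce}$. So the elements of $Y^{4c}$ have order dividing $e$, and all their powers lie in $X^k$. By Proposition \ref{gen}, every Sylow subgroup of $w(G)=\langle Y\rangle$ is generated by $w_k$-values, and therefore has exponent dividing $e$. Hence so does $w(G)$.
\end{proof}

We finish with the example announced in the introduction. It is not used in the proofs above.

\begin{prop}
There is a word $w$ such that for every prime $p>5$ some finite group $G$ has the following properties: the nilpotent subgroups generated by $w$-values have exponent dividing $60$, and $p$ divides the exponent of $w(G)$.
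\end{prop}

\begin{proof}
Let $F$ be free of rank $2$, and let $N_1,\dots,N_t$ be the distinct normal subgroups of $F$ with quotient $A_5$. The group $F$ maps onto the perfect group $\prod_i F/N_i$, and hence so does the fourth derived subgroup $F^{(4)}$. Choose $w\in F^{(4)}$ outside every $N_i$.

The group $PSL_2(p^2)$ has a subgroup isomorphic to $A_5$. Let $K$ be its preimage in $SL_2(p^2)$, let $V$ be the natural module, and put $G=VK$, the semidirect product. The exponent of $K$ divides $60$. A nontrivial $p'$-element of $SL_2(p^2)$ has no eigenvalue $1$, so $C_V(g)=1$ for every $g\in G\setminus V$.

The subgroup $M=VZ(K)$ is metabelian, and $G/M\cong A_5$. Let $a,b\in G$. If their images generate $G/M$, then $w(a,b)\notin M$. If not, then $\langle a,b\rangle$ has derived length at most $4$, since the proper subgroups of $A_5$ are metabelian, and so $w(a,b)=1$. Thus nontrivial $w$-values exist, and all of them lie outside $V$.

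Let $B$ be a nilpotent subgroup generated by $w$-values. If $B\cap V\ne1$, then a nontrivial $w$-value centralizes $Z(B)\cap V\ne1$, which is impossible. So $B$ embeds in $K$ and has exponent dividing $60$. On the other hand, $w(G)$ contains $[V,g]=V$ for any nontrivial $w$-value $g$.
\end{proof}

\end{document}
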